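# Counting trisecants: a short proof of the theta-graph bound for diffeomorphisms of $M\times I$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohta and Watanabe bound the rank of $\pi_0\mathrm{Diff}(M\times I,\partial)$ from below, for a spherical 3-manifold $M$, by the dimension of a space of decorated theta graphs. We give a proof that uses only oriented intersection numbers. The invariant counts vertical triples of points whose images are vertical and cyclically reordered. The proof applies to every compact oriented 3-manifold, and to homeomorphisms.

## 1. Introduction

Let $M$ be a compact connected oriented smooth 3-manifold, let $\pi=\pi_1M$, and let $X=M\times I$. Let $A(\pi)$ be the $\mathbb Q$-vector space generated by alternating symbols $[g_1,g_2,g_3]$, with $g_i\in\pi$, subject to
$$[g_1,g_2,g_3]=[ag_1b,\,ag_2b,\,ag_3b]=[g_1^{-1},g_2^{-1},g_3^{-1}]\qquad(a,b\in\pi).\tag{1}$$
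It is spanned by the symbols $[a^{-1},1,b]$, and $[a^{-1},1,a]=0$.

The translations and the inversion in (1) give an action of $G=(\pi\times\pi)\rtimes\mathbb Z_2$, and $A(\pi)$ is the space of coinvariants of $\bigwedge^3\mathbb Q[\pi]$. For a $\mathbb C[G]$-module $W$ put $\mathscr A^{\rm even}_\Theta(W)=(\bigwedge^3W)^G$. Let $\varepsilon:\mathbb C[\pi]\to\mathbb C$ be the augmentation. Let $\mathrm{Diff}_0(X,\partial)$ be the group of boundary-fixing diffeomorphisms homotopic to the identity.

**Theorem 1** (Ohta–Watanabe [OW, Theorem 1.1]). *Let $M$ be spherical, and let $W$ satisfy [OW, Assumption 2.2]. There is a homomorphism $\Gamma_0(X)\otimes\mathbb C\to\mathscr A_\Theta^{\rm even}(W)$, where $\Gamma_0(X)$ is a certain subgroup of $\pi_0\mathrm{Diff}_0(X,\partial)$. It is surjective for $W=\ker\varepsilon$. Hence*
$$\dim\pi_0\mathrm{Diff}_0(X,\partial)\otimes\mathbb Q\ \ge\ \dim\mathscr A^{\rm even}_\Theta(\ker\varepsilon).$$

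### Previous work

The only earlier proof I know of is the one in [OW], which rests on Watanabe's paper [Wa]. Following Kontsevich, Kuperberg–Thurston, Marché and Lescop, it constructs propagators with local coefficients on compactified configuration spaces of framed bundles. It then evaluates their triple intersection on theta-graph surgeries, after normalizing the propagators.

Budney and Gabai [BG1, BG2] introduced the simpler barbell diffeomorphisms, and Kosanović [Ko] expressed theta-graph surgeries through them. Budney and Gabai detect barbells in $S^1\times D^3$, also topologically, using homotopy groups of spaces of arcs and of configuration spaces.

Lin, Xie and Zhang [LXZ] proved that the smooth and topological mapping class groups of $M\times I$ have infinite rank whenever $\pi$ is infinite. They use the Dax isomorphism, a Bousfield–Kan spectral sequence and a case analysis of $M$. For finite $\pi$ they refer to [OW].

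### What is new

**Theorem 2.** *For every compact connected oriented $M$ there is a homomorphism*
$$Z:\pi_0\mathrm{Homeo}(X,\partial)\to A(\pi).$$
*For all $a,b\in\pi$ there is $f_{a,b}\in\mathrm{Diff}_0(X,\partial)$ with $Z(f_{a,b})=12\,[a^{-1},1,b]$.*

The proof occupies §§2–4 and assumes only elementary differential topology. It needs no propagators, framings, local coefficients or surgery. It also shows that the bound of Theorem 1 holds for homeomorphisms.

The maps $f_{a,b}$ are barbell diffeomorphisms, in the level-preserving form of [BG2, §2]. Studying the images of vertical arcs, and their vertically aligned points, is an idea from [BG2, LXZ]. In knot theory, counts of aligned points in a prescribed order occur in [BCSS, Fi]. The new ingredients are the definition of $Z$ and its evaluation.

*Proof of Theorem 1 from Theorem 2.* The group $\pi_0\mathrm{Diff}_0(X,\partial)$ is abelian, because two elements can be given disjoint supports. Since $G$ is finite, averaging identifies $A(\pi)\otimes\mathbb C$ with $\mathscr A^{\rm even}_\Theta(\mathbb C[\pi])$. By Theorem 2, $Z$ maps $\pi_0\mathrm{Diff}_0(X,\partial)\otimes\mathbb C$ onto this space.

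For any $W$ and any $e\in W$, define $\rho:\mathbb C[\pi]\to W$ by $\rho(g)=(g,1)e$. For example, $e$ can be the sum of the distinguished vectors in [OW, Assumption 2.2]. Composing $Z$ with $\bigwedge^3\rho$ and averaging gives a homomorphism to $\mathscr A^{\rm even}_\Theta(W)$. For $W=\ker\varepsilon$ take $e=1-|\pi|^{-1}\sum_g g$. Then $\rho$ is the equivariant projection onto a direct summand, so the homomorphism is surjective. The inequality follows.

Our homomorphism is defined on the whole group. The subgroup $\Gamma_0(X)$ of [OW] is the stabilizer of a homotopy class of framings rel boundary. It has finite index, since all the groups $H^k(X,\partial X;\pi_kSO(4))$ are finite. Restricting to it therefore preserves surjectivity over $\mathbb C$. ∎

We neither need nor prove that $Z$ agrees with Watanabe's configuration-space invariant.

### Conventions on counting

We consider systems of $k$ equations $P_i=Q_i$. Each equation takes values in an oriented 3-manifold. The unknowns range over a $3k$-manifold, oriented by the order in which they are listed.

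A compact, relatively open set of solutions that avoids the boundary has a *count*, its intersection number with the diagonal. To compute it, perturb the system to be smooth and transverse, and add the signs of the Jacobian of $(P_i-Q_i)_i$ in oriented charts. We use three standard facts.

* **Homotopy.** Counts are additive. They are constant in a homotopy during which the chosen solutions form a compact, relatively open set that avoids the boundary.
* **Boundary.** If the unknowns range over a compact oriented $(3k+1)$-manifold, the counts on its boundary faces add up to zero. Faces are oriented with the outward normal first.
* **Signs.** Exchanging two equations, or the two sides of one equation, reverses the sign. So does exchanging two real unknowns. An unknown in $D^2$ can be moved freely in the list.

In particular, if each equation has its own real "time" unknown, permuting the equations together with their times does not change the count.

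## 2. The invariant

Write $f\in\mathrm{Homeo}(X,\partial)$ as $f(m,t)=(\phi(m,t),\psi(m,t))$. A *trisecant* of $f$ is a solution $(m,m',t_1,t_2,t_3)\in M\times M\times I^3$ of
$$\phi(m,t_1)=m',\qquad\phi(m,t_2)=m',\qquad\phi(m,t_3)=m'.\tag{2}$$

Choose a lift $\tilde\phi_m$ of the path $\phi(m,\cdot)$ to the universal cover $\tilde M$, and a lift $\tilde m'$ of $m'$. Define the *labels* $g_i\in\pi$ by $\tilde\phi_m(t_i)=g_i\tilde m'$. Up to simultaneous left and right translation, the labels are independent of the choices and locally constant.

Put $\psi_i=\psi(m,t_i)$. Call a trisecant *cyclic* if its labels are distinct and
$$t_1<t_2<t_3,\qquad\psi_2<\psi_3<\psi_1 .$$
Thus $f$ moves the lowest of the three points to the top. Define
$$Z(f)=\sum_{\text{cyclic trisecants}}\pm\,[g_1,g_2,g_3]\ \in A(\pi).$$
Precisely, for each translation class of labels we take the count of the cyclic trisecants with those labels.

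**Lemma 3.** *$Z$ is a well-defined homomorphism on $\pi_0\mathrm{Homeo}(X,\partial)$.*

*Proof.* The trisecants form a compact set, and those with distinct labels form an open and closed subset. On this subset the $t_i$ are distinct. Since $f$ is injective, the $\psi_i$ are distinct too. Both orders are therefore locally constant. So the cyclic trisecants form a compact, relatively open set.

This set avoids the boundary. If $t_1=0$ then $\psi_1=0$, and if $t_3=1$ then $\psi_3=1$. Each contradicts $\psi_3<\psi_1$. If $m$ or $m'$ lies in $\partial M$, then $\phi(m,\cdot)$ is constant and the labels coincide.

Hence $Z(f)$ is defined. The same argument with an extra parameter shows that it is an isotopy invariant.

For additivity, isotope $f$ and $f'$ to be supported in $M\times[0,\frac12]$ and $M\times[\frac12,1]$ respectively. Consider a cyclic trisecant of $ff'$, $f$ or $f'$. If $t_1\le\frac12$, then $\psi_3<\psi_1\le\frac12$, so $t_3<\frac12$. Hence its three points always lie in the same open half. Thus the cyclic trisecants of $ff'$ are those of $f$ together with those of $f'$, with the same labels and counts. ∎

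## 3. A loop of diffeomorphisms

Let $F$ be $D^3$ minus the interiors of two disjoint round balls $B_1,B_2$. We also view $F$ as two shells $S_1,S_2\cong S^2\times[0,1]$, with inner boundaries $\partial B_1,\partial B_2$, whose outer boundaries are joined by a tube $[0,1]\times D^2$. The tube runs from $S_1$ to $S_2$, and its coordinates are positively oriented.

An *arc* will mean a radial arc $\alpha:[0,1]\to S_i$, directed inward or outward, that misses the tube. A *disc* will mean a cross-section $\delta:D^2\to F$ of the tube. Arcs and discs have their boundaries in $\partial F$.

Choose a smooth map $\gamma:[0,1]^2\to\operatorname{int}D^3\setminus B_2$ that equals the centre of $B_1$ near the boundary of the square and wraps once around $B_2$. Take $B_1$ so small that it can be translated along $\gamma$ without meeting $B_2\cup\partial D^3$.

For each $t$, cut off the constant vector field $\partial_u\gamma(u,t)$ outside a neighbourhood of the moving ball, and integrate in $u$. This gives diffeomorphisms $H_{u,t}$ of $D^3$ that are

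* the translation by $\gamma(u,t)-\gamma(0,0)$ near $B_1$;
* the identity near $B_2\cup\partial D^3$;
* the identity everywhere when $u$ is near $0$, or $t$ is near $0$ or $1$.

So $h_t=H_{1,t}|_F$ is a loop of diffeomorphisms of $F$, based at the identity and fixing a neighbourhood of $\partial F$.

For arcs $\alpha,\alpha'$ in different shells, let $n(\alpha,\alpha')$ be the count of $h_t\alpha(x)=\alpha'(x')$ in the unknowns $(x,x',t)$. Reversing either arc changes its sign.

**Lemma 4.** *For a suitable orientation of $\gamma$, all outward arcs $\alpha\subset S_1$ and $\alpha'\subset S_2$ satisfy $n(\alpha,\alpha')=1$ and $n(\alpha',\alpha)=-1$.*

*Proof.* Apply the boundary rule to $H_{u,t}\alpha(x)=\alpha'(x')$ on $[0,1]^4$. Only the faces $u=1$ and $x=0$ carry solutions. The first counts $n(\alpha,\alpha')$, up to a fixed sign. On the second, $H_{u,t}\alpha(0)$ sweeps out a sphere that wraps once around $B_2$, and so meets $\alpha'$ algebraically once. Orient $\gamma$ so that $n(\alpha,\alpha')=1$.

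Next apply the rule to $h_t\alpha(x)=h_{t'}\alpha'(x')$ on $0\le t'\le t\le1$. Only the faces $t'=0$ and $t=1$ carry solutions. So $n(\alpha,\alpha')$ plus the count of $\alpha(x)=h_{t'}\alpha'(x')$ in $(x,x',t')$ is zero. Exchanging the two sides, and exchanging $x$ with $x'$, shows that the latter count is $n(\alpha',\alpha)$. ∎

Now let $\alpha,\alpha'$ be arcs in different shells and let $\delta,\delta'$ be discs. Suppose they are disjoint and lie along $F$ in the order
$$\alpha,\quad\delta',\quad\delta,\quad\alpha'.\tag{3}$$
Let $p,\bar p$ be the expressions $\alpha(x),\delta(d)$ in either order. Let $q,\bar q$ be $\alpha'(x'),\delta'(d')$ in either order. Consider the system
$$h_r\,p=\bar q,\qquad h_s\,p=q,\qquad h_t\,\bar p=q\tag{4}$$
in the unknowns $(x,d,x',d',r,s,t)$. We name each equation after its time.

**Lemma 5.** *On each of the regions $r<s<t$ and $t<s<r$, the count of (4) is $-n(\alpha,\alpha')$ if $(p,q)$ is $(\alpha,\alpha')$ or $(\delta,\delta')$. It is $0$ in the other two cases.*

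*Proof.* Put $n=n(\alpha,\alpha')$. A solution on the boundary of either region would force two of the four objects in (3) to meet, so the counts are defined. Reversing the orientations of both discs changes no count. We may therefore assume that both are co-oriented from $\alpha$ towards $\alpha'$.

Fix a point $w$ and an interval of times $\tau$. The Jacobians show the following.

* The count of $h_\tau w=\delta'(d')$ in $(\tau,d')$ is the algebraic number of times the path $h_\tau w$ crosses $\delta'$.
* The count of $h_\tau\delta(d)=w$ in $(\tau,d)$ is minus the algebraic number of times the path $h_\tau^{-1}w$ crosses $\delta$.

Each disc separates $F$, so these numbers depend only on the endpoints of the path.

In the first three cases below we put the arcs and discs in general position and solve the equations one at a time, starting with the one between the two arcs. The Jacobian is block triangular, so the signs multiply. By the sign rule, regrouping the unknowns in this way introduces no sign.

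*Case $(\alpha,\alpha')$.* The $s$-equation has count $n$. Fix one of its solutions. The loop $h_\tau\alpha(x)$ goes from $\alpha$ to $\alpha'$ during $[0,s]$ and returns during $[s,1]$. So the $r$-equation has count $+1$ on $r<s$ and $-1$ on $r>s$.

The loop $h_\tau^{-1}\alpha'(x')$ goes from $\alpha'$ to $\alpha$ during $[0,s]$ and then returns. So the $t$-equation has count $+1$ on $t<s$ and $-1$ on $t>s$. On both regions the product is $-n$.

*Case $(\alpha,\delta')$.* Fix a solution of the $r$- and $s$-equations. The loop $h_\tau^{-1}\delta'(d')$ goes from $\delta'$ to $\alpha$ during $[0,s]$ and then returns. By (3), $\delta'$ and $\alpha$ are on the same side of $\delta$. So the $t$-equation has count $0$ on each side of $s$.

*Case $(\delta,\alpha')$.* Fix a solution of the $t$- and $s$-equations. The loop $h_\tau\delta(d)$ goes from $\delta$ to $\alpha'$ during $[0,s]$ and then returns. These are on the same side of $\delta'$. So the $r$-equation has count $0$ on each side of $s$.

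*Case $(\delta,\delta')$.* Let $F_-$ be the closed part of $F$ that is cut off by $\delta$ and contains $\alpha$. Replace $\delta(d)$ by a free point $w\in F_-$:
$$h_rw=\alpha'(x'),\qquad h_sw=\delta'(d'),\qquad h_t\alpha(x)=\delta'(d').$$
Apply the boundary rule, with unknowns $(w,x,x',d',r,s,t)$ and $r\le s\le t$. The arc $\alpha'$ misses $F_-$, and $\delta'$ misses both arcs. Hence only the faces $w\in\delta$ and $s=t$ carry solutions. The face $w\in\delta$, with its boundary orientation, gives the count we want.

On the face $s=t$ the outward coordinate is $s-t$. It is preceded by eight real coordinates, so this face is oriented by $(w,x,x',d',r,t)$. Given the third equation, the second now says $w=\alpha(x)$. Move it to the front, which costs a sign, and use it to eliminate $w$. What remains is
$$h_r\alpha(x)=\alpha'(x'),\qquad h_t\alpha(x)=\delta'(d'),\qquad r<t,$$
in the unknowns $(x,x',r,t,d')$. As in the first case, this has count $n\cdot(-1)$. So the face $s=t$ contributes $+n$, and the count we want is $-n$.

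On $t\le s\le r$ the outward coordinate is $t-s$, and the remaining system has $t<r$ and count $n\cdot(+1)$. The two sign changes cancel. ∎

## 4. Proof of Theorem 2

### The diffeomorphism

Embed the balls $S_1\cup B_1$ and $S_2\cup B_2$ disjointly in $\operatorname{int}M$, preserving orientation. Join them by an embedded path that

1. leaves the first ball,
2. passes through the second ball along a diameter,
3. passes through the first ball along a diameter,
4. ends on the second ball.

Thickening this path to the tube gives an orientation-preserving immersion $j:D^3\to M$.

The map $j|_F$ is one-to-one except over four disjoint *boxes*, where the tube crosses a shell. Each ball has an *entrance* box and an *exit* box. Give each box $K\cong[0,1]\times D^2$ the rescaled coordinates $(x,d)$ of the tube.

Over $K$, the map $j|_F$ has two inverse branches: the *shell sheet* $\sigma:K\to F$ and the *tube sheet* $\beta:K\to F$. The arc $\sigma(\cdot,0)$ points inward at an entrance and outward at an exit.

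Lift $j$ to $\tilde j:D^3\to\tilde M$. There are $a,b\in\pi$ such that
$$\tilde j\beta=a\,\tilde j\sigma\ \text{ on both boxes of the first ball},\qquad \tilde j\beta=b\,\tilde j\sigma\ \text{ on both boxes of the second}.$$
Every pair $(a,b)$ occurs. Indeed, the three pieces of the path outside the balls can be chosen in arbitrary homotopy classes. Choose the second piece to obtain $a$, and then the third to obtain $b$.

Choose a smooth function $z:F\to\mathbb R$ that is $0$ on the shells, $-2$ on the tube sheets of the entrances, and $+2$ on the tube sheets of the exits. Then
$$\iota(w,t)=(j(w),\,z(w)+t)$$
embeds $F\times[0,1]$ in $M\times\mathbb R$. Identify $I$ with a large interval, so that the image lies in the interior of $X$. Define $f=f_{a,b}$ by
$$f(\iota(w,t))=\iota(h_tw,t),$$
and by the identity outside the image of $\iota$.

The homotopy $j((1-\lambda)h_tw+\lambda w)$, taken in the convex ball $D^3$, deforms $\phi$ to the projection $X\to M$. Deforming $\psi$ linearly as well shows that $f$ is homotopic to the identity rel boundary. So $f\in\mathrm{Diff}_0(X,\partial)$.

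### Step 1: the labels

The path $\phi(m,\cdot)$ stays at $m$, except that it runs through the loop $j(h_tw)$ for each $w\in F$ over $m$. Each such loop lifts to the closed loop $\tilde j(h_tw)$. This determines the label of a point of a trisecant.

* Suppose the point is $\iota(w,t)$, with $\tilde j(w)=g\tilde m$ and $\tilde j(h_tw)=g'\tilde m'$, where $\tilde m$ is the initial point of $\tilde\phi_m$. Its label is $g^{-1}g'$.
* Suppose the point is outside the image of $\iota$. Then $m'=m$, and with $\tilde m'=\tilde m$ its label is $1$.

Three distinct labels therefore require that both $m$ and $m'$ lie in boxes. Take $\tilde m$ and $\tilde m'$ to be the $\tilde j$-images of the points on the shell sheets.

If both boxes belong to the same ball, the labels lie in $\{a^{-1},1,a\}$ or in $\{b^{-1},1,b\}$. The symbol is then zero.

Now let $m$ lie in a box $K$ of the first ball and $m'$ in a box $K'$ of the second. The opposite case is treated at the end. Each of the three points goes from a sheet over $K$ to a sheet over $K'$, with the following label:
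$$\sigma\to\sigma':\ 1,\qquad\sigma\to\beta':\ b,\qquad\beta\to\sigma':\ a^{-1},\qquad\beta\to\beta':\ a^{-1}b.\tag{5}$$

A cyclic trisecant uses three different pairs of sheets. They can be written uniquely as
$$p\to\bar q,\qquad p\to q,\qquad\bar p\to q,$$
where $\{p,\bar p\}=\{\sigma,\beta\}$ and $\{q,\bar q\}=\{\sigma',\beta'\}$. Let $r,s,t\in[0,1]$ be the times of these three points in $F\times[0,1]$.

Then (2) becomes (4), with sheets in place of arcs and discs. The signs agree, because $j$ preserves orientation, $z$ is constant on each sheet, and the equations are permuted together with their times.

### Step 2: the orders

Name the three points after their times, and list them from bottom to top. The *source word* is their order before applying $f$, and the *target word* is their order afterwards. The trisecant is cyclic exactly when the target word is the source word with its first letter moved to the end.

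In the source, $r$ and $s$ are adjacent, so the word is an even permutation of $rst$ exactly when $r<s$. In the target, $s$ and $t$ are adjacent, so the word is even exactly when $s<t$. A cyclic shift preserves parity. Hence $r<s<t$ or $t<s<r$.

Call a sheet *low* or *high* according to its height $z$ relative to the other sheet over its box. The words are:

| times | source, $p$ low | source, $p$ high | target, $q$ low | target, $q$ high |
|---|---|---|---|---|
| $r<s<t$ | $rst$ | $trs$ | $str$ | $rst$ |
| $t<s<r$ | $srt$ | $tsr$ | $tsr$ | $rts$ |

So there are exactly three cyclic patterns:
$$rst\to str\ \ (\text{low, low}),\qquad trs\to rst\ \ (\text{high, high}),\qquad srt\to rts\ \ (\text{low, high}).\tag{6}$$

### Step 3: the count

Deform the sheets over $K$ through $\sigma(x,\lambda d)$ and $\beta(\lambda x,d)$, with $\lambda$ going from $1$ to $0$. Do the same over $K'$.

Throughout this deformation the four sheets have disjoint images. At each boundary point of a box, one of its two sheets takes a value in $\partial F$, which every $h_\tau$ fixes. Every sheet occurs in (4). So no solution reaches the boundary of a box, a time $0$ or $1$, or the walls $r=s$ and $s=t$. The counts are therefore unchanged.

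At $\lambda=0$ the sheets $\sigma,\beta',\beta,\sigma'$ have become arcs and discs $\alpha,\delta',\delta,\alpha'$. They lie in the order (3), because the tube visits the second ball first.

By Lemma 5, only $(p,q)=(\sigma,\sigma')$ and $(p,q)=(\beta,\beta')$ contribute. Fix one of these two choices, and let $g_r,g_s,g_t$ be the labels.

As $K$ and $K'$ each run over entrance and exit, each of the four low/high combinations occurs once. The combinations (low, low) and (high, high) occur when the boxes are both entrances or both exits. By Lemma 4, $n(\alpha,\alpha')=1$ for these two, and $n(\alpha,\alpha')=-1$ for the other two. So the patterns (6) contribute
$$-[g_r,g_s,g_t]-[g_t,g_r,g_s]+[g_s,g_r,g_t]=-3\,[g_r,g_s,g_t].$$

By (5), the symbol $[g_r,g_s,g_t]$ for $(\sigma,\sigma')$ is $[b,1,a^{-1}]$. For $(\beta,\beta')$ it is the same, since (1) gives
$$[a^{-1},a^{-1}b,b]=[b^{-1},1,a]=[b,1,a^{-1}].$$
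Hence the trisecants from the first ball to the second contribute $-6[b,1,a^{-1}]=6[a^{-1},1,b]$.

For trisecants from the second ball to the first, the order (3) holds when read from $S_2$ to $S_1$. The same computation applies, with $a$ and $b$ exchanged and, by Lemma 4, with $n$ negated. It gives $-6[b^{-1},1,a]=6[a^{-1},1,b]$.

Adding the two contributions gives $Z(f_{a,b})=12[a^{-1},1,b]$. This proves Theorem 2, and with it Theorem 1. ∎

## 5. Further consequences

Nothing in this section is needed for Theorems 1 and 2.

### Unstable pseudo-isotopies

Each $f_{a,b}$ is smoothly pseudo-isotopic to the identity, by the following version of an argument in [BG2, §2].

Extend $z$ by $0$ over $B_1$. On $(F\cup B_1)\times[0,1]$, the map $\iota$ fails to be injective only over a compact subset of $\operatorname{int}B_1$, where the tube passes at height $|z|\le1$. Choose a smooth $\kappa:F\cup B_1\to[0,2]$ that is supported in $\operatorname{int}B_1$ and equals $2$ on that subset. Then
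$$(w,t,u)\mapsto(\iota(w,t),\,u-\kappa(w))$$
embeds $(F\cup B_1)\times[0,1]^2$ in $X\times[-3,1]$.

The diffeomorphism $(w,t,u)\mapsto(H_{u,t}w,t,u)$ is the identity near the boundary, except along $F\times[0,1]\times\{1\}$. That face lands in $X\times\{1\}$. Extending by the identity gives the pseudo-isotopy.

Let $C(X)$ and $P(X)$ be the spaces of pseudo-isotopies and stable pseudo-isotopies.

**Corollary 6** ([OW, Theorem 1.5(2)]). *For spherical $M$, the kernel of $\pi_0C(X)\to\pi_0P(X)$ contains a free abelian group of rank $\dim\mathscr A^{\rm even}_\Theta(\ker\varepsilon)$.*

*Proof.* The group $\pi_0C(X)$ is abelian, by stacking along the $I$-factor of $X$. Restriction to the top, followed by $Z$, maps it to $A(\pi)$. We have just seen that the image spans. So it suffices to know that $\pi_0P(X)$ is finite.

By [HW, Ig] there is an exact sequence
$$\mathrm{Wh}_1^+(\pi;\mathbb Z_2\oplus\pi_2X)\to\pi_0P(X)\to\mathrm{Wh}_2(\pi).$$
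The left group is finite, because $\pi$ is finite and $\pi_2X=0$. The right group is a quotient of $K_2(\mathbb Z[\pi])$, which is finite for finite $\pi$ [Ku, Ch. 7]. ∎

### The numerical bounds

The space $A(\pi)$ has one basis element for each $G$-orbit of 3-element subsets of $\pi$ whose stabilizer induces no odd permutation. For $\pi=\mathbb Z_n$ these orbits are the scalene triangles in a regular $n$-gon, up to congruence. So $\dim A(\mathbb Z_n)$ is the number of partitions of $n$ into three distinct positive parts. This is the bound $p_3(n-6)$ of [OW] for lens spaces.

For any finite $\pi$, let $c(g)$ be the order of the centralizer of $g$, and let $\nu_k(g)$ be the number of $k$-th roots of $g$. The map $x\mapsto gxh^{-1}$ has $c(g)$ fixed points if $g$ and $h$ are conjugate, and none otherwise. The map $x\mapsto gx^{-1}h$ has $\nu_2(gh^{-1})$ fixed points. Averaging the character of $\bigwedge^3\mathbb Q[\pi]$ over $G$ gives
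$$\dim A(\pi)=\frac1{12|\pi|}\sum_{g\in\pi}\Big(c(g)^2-3c(g^2)+2\nu_3(g)^2+\nu_2(g)^3-3c(g)\nu_2(g)+2\nu_2(g^3)\Big).$$

For $\mathrm{SL}_2(\mathbb F_5)$ the data are:

| order of $g$ | 1 | 2 | 3 | 4 | 5 | 6 | 10 |
|---|---|---|---|---|---|---|---|
| number of elements | 1 | 1 | 20 | 30 | 24 | 20 | 24 |
| $c$ | 120 | 120 | 6 | 4 | 10 | 6 | 10 |
| $\nu_2$ | 2 | 30 | 2 | 0 | 2 | 0 | 0 |
| $\nu_3$ | 21 | 21 | 0 | 1 | 1 | 0 | 1 |

The formula gives $(296-114+16+228-114+12)/12=27$, the bound of [OW] for the Poincaré sphere. By Theorem 2, both bounds also hold for $\pi_0\mathrm{Homeo}(X,\partial)$.

### Infinite fundamental groups

**Corollary 7** ([LXZ, Theorem A]). *If $\pi$ is infinite, the diffeomorphisms pseudo-isotopic to the identity generate a subgroup of infinite rank in $\pi_0\mathrm{Homeo}(X,\partial)$.*

*Proof.* By the prime decomposition and sphere theorems, $\pi$ is a free product of finite groups and torsion-free groups. So it contains an element $g$ of infinite order. In the fundamental group of an orientable 3-manifold, powers $g^k$ and $g^l$ of such an element are conjugate only if $|k|=|l|$ [Sh].

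The relations (1) preserve the conjugacy class of each $g_ig_j^{-1}$ up to inversion. For $[1,g,g^k]$ with $k\ge3$, these are the three distinct classes of $g$, $g^{k-1}$ and $g^k$. So these symbols have no odd symmetry and lie in different orbits. They are therefore linearly independent, and Theorem 2 applies. ∎
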